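\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Uso}{U_q({\rm so}_3)}
\newcommand{\Usl}{U_q({\rm sl}_2)}
\newcommand{\Uhat}{{\hat U}_q({\rm sl}_2)}
\newcommand{\ii}{{\rm i}}
\newcommand{\head}[1]{\bigskip\noindent{\sf #1}\par\nopagebreak\medskip}

\begin{document}

\noindent{\bf A SHORT CLASSIFICATION OF THE FINITE DIMENSIONAL}

\noindent{\bf IRREDUCIBLE REPRESENTATIONS OF $\Uso$}

\vskip 25pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Havl\'{\i}\v cek, Klimyk and Po\v sta mapped the cyclically symmetric algebra
$\Uso$ to a localization of $\Usl$. For $q$ not a root of unity they obtained
from this map five irreducible representations in each dimension, and stated
that there are no other finite dimensional ones. We give a short
self-contained proof of all these assertions. The dual of a finite dimensional
irreducible representation is a quotient of a polynomial ring in one variable.
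The generator $f(z)$ of the kernel, written as a symmetric Laurent polynomial,
divides $(z^2-t^2)f(qz)$ for some $t\ne0$. This forces its zeros to contain a
geometric progression with ratio $q$ centred at a fourth root of unity, and
evaluation at these zeros gives the matrices of the representation.
\end{abstract}

\head{I. INTRODUCTION}

The isomorphic Lie algebras ${\rm sl}_2$ and ${\rm so}_3$ have two different
$q$-deformations. One is the Hopf algebra $\Usl$. The other, studied by
Odesskii [1] and Fairlie [2], is the complex unital algebra $\Uso$ with
generators $I_1,I_2,I_3$ and relations
\begin{equation}\label{cyc}
[I_1,I_2]_q=I_3,\qquad [I_2,I_3]_q=I_1,\qquad [I_3,I_1]_q=I_2,
\end{equation}
where $[a,b]_q=q^{1/2}ab-q^{-1/2}ba$. Besides deformations of the
representations of ${\rm so}_3$, it has representations with no limit as
$q\to1$.

Havl\'{\i}\v cek, Klimyk and Po\v sta [3] explained this by means of a
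homomorphism $\psi$ from $\Uso$ to a localization $\Uhat$ of $\Usl$. Their main
result, for $q$ not a root of unity, is the following. {\it The finite
dimensional irreducible representations of $\Uhat$, composed with $\psi$,
decompose into irreducible representations $R^{(1)}_l$ of dimension $2l+1$ and
$R^{(\ii,\pm)}_n$, $R^{(-\ii,\pm)}_n$ of dimension $n$. These are pairwise
nonequivalent, and every finite dimensional irreducible representation of
$\Uso$ is equivalent to one of them.}

The last assertion, completeness, is the hard part. It was stated in [3]
without proof and was proved by Havl\'{\i}\v cek and Po\v sta [4]. Huang [5]
recovered it from his classification for the universal Askey--Wilson algebra.
The simplest proof known to us is that of Wenzl [6, Section 3]. It constructs a
weight basis of a Verma module, solves a recurrence for the matrix elements,
and determines when they vanish. The Verma modules which have no weight basis
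need a separate analysis.

We prove the whole result, quoting nothing from the literature. The steps just
listed are replaced by one divisibility relation, formula \eqref{div} below,
which holds for every highest weight. No recurrence for matrix elements is
solved, and no Verma module is exceptional. We use neither the Casimir element
nor the Poincar\'e--Birkhoff--Witt theorem, and we need not know in advance
that $I_1$ is diagonalizable. The classical and the nonclassical
representations come from the same formula.

Several ingredients are borrowed. The map $\psi$, the representations, and the
arguments by spectra and traces in Theorem 1 are from [3]. The highest weight
vector in Proposition 2 is the one used in [6]. Our operator $D_t$ is the
Macdonald operator of type $A_1$, a special case of the Askey--Wilson operator.
The connection of that operator with relations like \eqref{cyc} is due to
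Zhedanov [7], and Huang [5] used it to realize Verma modules on polynomials,
under restrictions on the parameters. Quotients of polynomial representations
also describe the finite dimensional representations of rank one double affine
Hecke algebras (Cherednik [8], Oblomkov and Stoica [9]; see [10] for the
spherical subalgebra). Following zeros along $q$-orbits is a standard device
for $q$-difference equations. What we have not seen elsewhere is the derivation
of the classification from \eqref{div}.

A square root $q^{1/2}$ is fixed throughout. Proposition 1 holds for all
$q\ne0,\pm1$. Wherever representations are discussed, $q$ is not a root of
unity. The infinite dimensional representations and the root of unity case,
also considered in [3], are not treated here.

\head{II. THE TWO ALGEBRAS}

We write
$$
\theta(z)=z+z^{-1},\qquad \sigma(z)=z-z^{-1},\qquad h=\sigma(q),\qquad
[a]=\sigma(q^a)/h .
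$$
Then $\theta(z)=\theta(w)$ if and only if $w=z^{\pm1}$, and
\begin{equation}\label{quad}
y^2-[2]\,\theta(z)\,y+\theta(z)^2+h^2=\bigl(y-\theta(qz)\bigr)
\bigl(y-\theta(z/q)\bigr).
\end{equation}

Put $A=hI_1$ and $B=hI_2$. Eliminating $I_3$ from \eqref{cyc}, we see that
$\Uso$ is generated by $A$ and $B$ with the defining relations
\begin{align}
A^2B-[2]ABA+BA^2+h^2B&=0,\label{relA}\\
B^2A-[2]BAB+AB^2+h^2A&=0.\label{relB}
\end{align}
They are unchanged when all products are reversed. So if $V$ is a finite
dimensional representation, the transposes of $A$ and $B$ make the dual space
$V^*$ a representation, irreducible if $V$ is.

The algebra $\Usl$ has generators $K^{\pm1},E,F$ and relations
$$
KE=qEK,\qquad KF=q^{-1}FK,\qquad EF-FE=(K^2-K^{-2})/h
$$
($K$ is denoted by $q^H$ in [3]). Adjoining inverses of all the elements
$\theta(q^kK)$, $k\in{\bf Z}$, gives the algebra $\Uhat$.

Let $l\in\{0,\frac12,1,\dots\}$ and $\omega^4=1$. The representation
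$T^{(\omega)}_l$ of $\Usl$ has a basis $|m\rangle$, $m=-l,-l+1,\dots,l$, in
which
$$
K|m\rangle=\omega q^m|m\rangle,\quad E|m\rangle=[l-m]\,|m+1\rangle,\quad
F|m\rangle=\omega^2[l+m]\,|m-1\rangle .
$$
The commutation relation holds because $[l+m][l-m+1]-[l-m][l+m+1]=[2m]$. This
representation extends to $\Uhat$ exactly when no $\theta(\omega q^{m+k})$ is
zero, that is, unless $\omega=\pm\ii$ and $l$ is an integer. We then call the
pair $(l,\omega)$ {\it admissible}. Equivalently, $(l,\omega)$ is admissible if
neither $1$ nor $-1$ occurs in the progression
\begin{equation}\label{prog}
w_m=\ii\omega q^m,\qquad m=-l,-l+1,\dots,l .
\end{equation}

\head{III. THE HOMOMORPHISM $\psi$}

{\bf Proposition 1.} {\it There is a unique algebra homomorphism
$\psi:\Uso\to\Uhat$ which sends $I_1,I_2,I_3$ to
$$
J_1=\frac{\ii}{h}\,\sigma(K),\quad J_2=(E-F)\,\theta(K)^{-1},\quad
J_3=\ii q^{1/2}(EK+FK^{-1})\,\theta(K)^{-1}.
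$$}

{\sl Proof.} Put $u=\ii K$, $X=E\theta(K)^{-1}$ and $Y=-F\theta(K)^{-1}$. Then
$uX=qXu$, $u^{-1}Y=qYu^{-1}$, and
$$
J_1=\theta(u)/h,\qquad J_2=X+Y,\qquad J_3=q^{1/2}(Xu+Yu^{-1}).
$$
Since $\theta(u)X=X\theta(qu)$, we have $[J_1,X]_q=q^{1/2}Xu$ and
$[q^{1/2}Xu,J_1]_q=X$. The same holds with $Y,u^{-1}$ in place of $X,u$.
Adding, we get $[J_1,J_2]_q=J_3$ and $[J_3,J_1]_q=J_2$. In $[J_2,J_3]_q$ the
terms with $X^2$ and $Y^2$ cancel, and there remains
$$
[J_2,J_3]_q=\ii\,YX\,\theta(qK)-\ii\,XY\,\theta(q^{-1}K)
=\ii\,(EF-FE)\,\theta(K)^{-1}=J_1 .
$$
Here we used $\theta(K)^{-1}E\,\theta(qK)=E$ and
$\theta(K)^{-1}F\,\theta(q^{-1}K)=F$. \hfill$\square$

\head{IV. CONSTRUCTION OF THE IRREDUCIBLE REPRESENTATIONS}

For an admissible pair $(l,\omega)$, the representation
$R^{(\omega)}_l=T^{(\omega)}_l\circ\psi$ is given by
\begin{equation}\label{R}
A|m\rangle=\theta(w_m)|m\rangle,\qquad
B|m\rangle=h\,\frac{[l-m]\,|m+1\rangle-\omega^2[l+m]\,|m-1\rangle}
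{\theta(\omega q^m)} .
\end{equation}
We find its irreducible quotients among functionals on polynomials.

Let $P={\bf C}[\theta]$, where $\theta=z+z^{-1}$, be the ring of Laurent
polynomials with $p(z)=p(z^{-1})$. For $t\ne0$ put
\begin{equation}\label{D}
(D_tp)(z)=\frac{\sigma(z/t)\,p(qz)+\sigma(tz)\,p(z/q)}{\sigma(z)} .
\end{equation}
The numerator changes sign under $z\mapsto z^{-1}$, so $D_t$ maps $P$ to $P$.
Let $P_t^*$ be the dual space of $P$, on which $A$ acts as the transpose of
multiplication by $\theta$, and $B$ as the transpose of $D_t$. (We shall not
need \eqref{relA} and \eqref{relB} on the whole of $P_t^*$.) The evaluation
functionals $\varepsilon_w:p\mapsto p(w)$ satisfy
$\varepsilon_w=\varepsilon_{1/w}$ and, for $w\ne\pm1$,
\begin{equation}\label{ev}
A\varepsilon_w=\theta(w)\varepsilon_w,\qquad
B\varepsilon_w=\frac{\sigma(w/t)\,\varepsilon_{qw}+\sigma(tw)\,\varepsilon_{w/q}}
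{\sigma(w)} .
\end{equation}

Now choose a sign $\kappa=\pm1$ and take $t=-\kappa w_l$. Then
$$
\sigma(w_m/t)=\kappa h[l-m],\quad \sigma(tw_m)=\kappa\omega^2h[l+m],\quad
\sigma(w_m)=\ii\,\theta(\omega q^m).
$$
Therefore \eqref{ev} says that the vectors
$e_m=(-\kappa\ii)^{l+m}\varepsilon_{w_m}$ obey the same formulas \eqref{R} as
the vectors $|m\rangle$. Their span
$$
W_l^{\omega,\kappa}={\rm span}\,\{\varepsilon_{w_m}:m=-l,\dots,l\}\subset P_t^*
$$
is thus a representation of $\Uso$, and is a quotient of $R^{(\omega)}_l$.
There are two cases.

If $\omega=\pm1$, then $w_mw_{m'}=-q^{m+m'}\ne1$. So the eigenvalues
$\theta(w_m)$ are distinct, and $W_l^{\omega,\kappa}\simeq R^{(\omega)}_l$. The
pairs $(\omega,\kappa)$ and $(-\omega,-\kappa)$ give the same $t$ and mutually
inverse progressions, hence the same space. Thus all four of these
representations are equivalent to $R^{(1)}_l$.

If $\omega=\pm\ii$, then $w_{-m}=w_m^{-1}$, so inversion folds the progression
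in two. The $e_m$ with $m>0$ have distinct eigenvalues and form a basis of
$W_l^{\omega,\kappa}$. We denote this representation by
$R^{(\omega,\kappa)}_n$, where $n=l+\frac12$ is its dimension. In the basis
$|k\rangle=(-1)^ke_{k-1/2}$, $k=1,\dots,n$, formulas \eqref{R} become
\begin{equation}\label{nc}
I_1|k\rangle=\ii\omega\,\frac{\theta(q^{k-1/2})}{h}\,|k\rangle,\quad
I_2|k\rangle=\omega\,\frac{[n-k]\,|k+1\rangle+[n+k-1]\,|k-1\rangle}
{\sigma(q^{k-1/2})},
\end{equation}
where $|0\rangle$ stands for $e_{-1/2}=-\kappa\ii\,|1\rangle$. These are the
matrices of $I_1$ and $I_2$ which define $R^{(\pm\ii,\pm)}_n$ in
[3, Section IV].

\medskip
{\bf Theorem 1.} {\it The representations
\begin{equation}\label{list}
R^{(1)}_l\ \ (l=0,\tfrac12,1,\dots),\qquad
R^{(\omega,\kappa)}_n\ \ (n=1,2,\dots;\ \omega=\pm\ii;\ \kappa=\pm)
\end{equation}
are irreducible and pairwise nonequivalent. Moreover,
$R^{(-1)}_l\simeq R^{(1)}_l$, and
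$R^{(\omega)}_{n-1/2}\simeq R^{(\omega,+)}_n\oplus R^{(\omega,-)}_n$ for
$\omega=\pm\ii$.}

\medskip
{\sl Proof.} The operator $A$ has simple spectrum on $W_l^{\omega,\kappa}$, so
a nonzero invariant subspace contains some $e_m$. It then contains the
eigencomponents of $Be_m$. Since $w_m\ne\pm1$, we have
$\theta(qw_m)\ne\theta(w_m/q)$. By \eqref{R}, the subspace therefore contains
$e_{m+1}$ if $m<l$, and $e_{m-1}$ if $m>-l$. So it is the whole space.

The spectrum of $A$ determines the set of all $w_m^{\pm1}$. This set is
$\{\pm\ii q^m\}$ for $R^{(1)}_l$ and $\{\ii\omega q^m\}$ for
$R^{(\omega,\kappa)}_n$, with $m=-l,\dots,l$. It distinguishes all the
representations \eqref{list}, except for the sign $\kappa$. That sign is
determined by the trace of $I_2$, which by \eqref{nc} equals
$-\ii\omega\kappa[n]/\sigma(q^{1/2})\ne0$.

The equivalence $R^{(-1)}_l\simeq R^{(1)}_l$ was shown above. Finally, for
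$\omega=\pm\ii$ the representation $R^{(\omega)}_{n-1/2}$ has dimension $2n$
and has two nonequivalent irreducible quotients of dimension $n$. Hence it is
their direct sum. \hfill$\square$

\head{V. COMPLETENESS OF THE LIST}

{\bf Proposition 2.} {\it Let $V$ be a finite dimensional irreducible
representation of $\Uso$. There are $t\ne0$ and a nonconstant $f\in P$ such
that $D_t(fP)\subset fP$ and $V$ is equivalent to the annihilator of $fP$ in
$P_t^*$.}

\medskip
{\sl Proof.} We work in the irreducible representation $V^*$. Let $\theta(t_0)$
be an eigenvalue of $B$. The sequence $\theta(q^kt_0)$, $k\ge0$, takes
infinitely many values. So there is $t$ such that $\theta(t)$ is an eigenvalue
and $\theta(qt)$ is not. Let $Bv=\theta(t)v$, $v\ne0$. Applying \eqref{relB} to
$v$ and using \eqref{quad}, we get $(B-\theta(qt))(B-\theta(t/q))Av=0$. The
first factor is invertible, so
\begin{equation}\label{hw}
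Bv=\theta(t)\,v,\qquad BAv=\theta(t/q)\,Av .
\end{equation}

Define a linear map $\pi:P\to V^*$ by $\pi(\theta^k)=A^kv$. We claim that
$\pi D_t=B\pi$. Substitution in \eqref{D} gives $D_t1=\theta(t)$ and
$D_t\theta=\theta(t/q)\,\theta$. By \eqref{hw}, the claim holds on $1$ and
$\theta$. Next, $\theta(qz)$ and $\theta(z/q)$ are the roots of \eqref{quad},
whence
$$
D_t(\theta^2p)=[2]\,\theta\,D_t(\theta p)-(\theta^2+h^2)D_tp,\qquad p\in P .
$$
Relation \eqref{relA} has the same form: $BA^2=[2]ABA-(A^2+h^2)B$. The claim
follows on every $\theta^k$ by induction.

Thus the image of $\pi$ is invariant under $A$ and $B$, so $\pi$ is onto. Its
kernel is a $D_t$-invariant ideal $fP$, and $f$ is nonconstant because
$0<\dim V<\infty$. The transpose of $\pi$ is the required equivalence.
\hfill$\square$

\medskip
{\bf Proposition 3.} {\it Let $f\in P$ be nonconstant and $D_t(fP)\subset fP$.
Then there is an admissible pair $(l,\omega)$ such that $f$ vanishes on the
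progression \eqref{prog} and $t=\pm w_l$.}

\medskip
{\sl Proof.} Since $\theta(qz)-\theta(z/q)=h\sigma(z)$, formula \eqref{D} gives
$$
D_t(\theta f)-\theta(z/q)\,D_tf=h\,\sigma(z/t)\,f(qz).
$$
Both terms on the left are multiples of $f$. Hence, in ${\bf C}[z,z^{-1}]$,
\begin{equation}\label{div}
f(z)\quad\hbox{divides}\quad (z^2-t^2)\,f(qz).
\end{equation}

So on passing from a point $w\ne0$ to $qw$, the order of vanishing of $f$ can
drop only if $w=\pm t$, and then only by one. The sequence $w,qw,q^2w,\dots$
eventually leaves the finite set of zeros of $f$. It meets $\{t,-t\}$ at most
once, since $q$ is not a root of unity. We conclude that {\it every zero $w$ of
$f$ is simple, and $f$ vanishes at $w,qw,\dots,q^aw$, where $q^aw=\pm t$ for
some $a\ge0$.} In particular $f(\pm1)\ne0$, because $f$ is a polynomial in
$\theta$ and $\theta'(\pm1)=0$.

Take a zero $w\ne0$ of $f$; one exists because $f$ is a nonconstant polynomial
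in $\theta$. Then $w^{-1}$ is a zero too, so $f$ also vanishes at
$w^{-1},\dots,q^bw^{-1}$, where $q^bw^{-1}=\pm t$ for some $b\ge0$. Inverting
these points, we see that $f$ vanishes on the progression
$$
q^{-b}w,\ \dots,\ w,\ \dots,\ q^aw .
$$
Its ends are $\pm t^{-1}$ and $\pm t$ (with independent signs), so its centre
$q^{(a-b)/2}w$ has square $\pm1$. Writing the centre as $\ii\omega$ and putting
$l=(a+b)/2$, we obtain the progression \eqref{prog}, with $w_l=\pm t$. The pair
$(l,\omega)$ is admissible because $f(\pm1)\ne0$. \hfill$\square$

\medskip
{\bf Theorem 2.} {\it Every finite dimensional irreducible representation of
$\Uso$ is equivalent to exactly one of the representations \eqref{list}. In
particular, it is a direct summand of some $T^{(\omega)}_l\circ\psi$, and there
are exactly five irreducible representations in each dimension, up to
equivalence.}

\medskip
{\sl Proof.} By Proposition 2, we may take the representation $V$ to be the
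annihilator of $fP$ in $P_t^*$. By Proposition 3, $t=-\kappa w_l$ for an
admissible pair $(l,\omega)$ and a sign $\kappa$, and all the
$\varepsilon_{w_m}$ annihilate $fP$. Thus $V$ contains the nonzero invariant
subspace $W_l^{\omega,\kappa}$, and so coincides with it. By Section IV, $V$ is
equivalent to one of the representations \eqref{list}. The remaining assertions
follow from Theorem 1. \hfill$\square$

\bigskip\bigskip

\noindent 1. A. V. Odesskii, {\it Funct. Anal. Appl.} {\bf 20}, 152 (1986).

\noindent 2. D. B. Fairlie, {\it J. Phys. A} {\bf 23}, L183 (1990).

\noindent 3. M. Havl\'{\i}\v cek, A. U. Klimyk and S. Po\v sta,
{\it J. Math. Phys.} {\bf 40}, 2135 (1999); arXiv:math/9805048.

\noindent 4. M. Havl\'{\i}\v cek and S. Po\v sta, {\it J. Math. Phys.}
{\bf 42}, 472 (2001).

\noindent 5. H.-W. Huang, {\it Commun. Math. Phys.} {\bf 340}, 959 (2015);
arXiv:1210.1740.

\noindent 6. H. Wenzl, {\it Trans. Amer. Math. Soc.} {\bf 373}, 3295 (2020);
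arXiv:1805.06268.

\noindent 7. A. S. Zhedanov, {\it Theoret. Math. Phys.} {\bf 89}, 1146 (1991).

\noindent 8. I. Cherednik, {\it Double Affine Hecke Algebras}, Cambridge
University Press, Cambridge, 2005.

\noindent 9. A. Oblomkov and E. Stoica, {\it Finite dimensional representations
of the double affine Hecke algebra of rank $1$}, arXiv:math/0409256.

\noindent 10. S. Gukov, P. Koroteev, S. Nawata, D. Pei and I. Saberi,
{\it Branes and DAHA Representations}, arXiv:2206.03565.

\end{document}
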